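# Sturmian microstructures and the devil's staircase for arbitrary bi-convex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides, Causin, Solci and Truskinovsky studied chains with a non-convex nearest-neighbour potential and quadratic long-range interactions. Among kernels of infinite range, they determined the optimal microstructures and locking states for the exponential kernel with a truncated convex potential. We treat every continuous bi-convex potential, both for exponential kernels and for kernels of power-law size with a dominant first coefficient. Mechanical (Sturmian) arrangements of the phases are optimal at every strain and volume fraction. Every locking state is rational, and under mild non-degeneracy assumptions every rational locks. We also prove that the fractions $1/N$ lock for all completely monotone kernels, with no smallness assumption.

## 1. Setting and results

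Let $f:\mathbb R\to[0,\infty)$ be continuous, with $f(z)\le c(1+z^2)$. Assume that $f$ is convex on $(-\infty,z^*]$ and on $[z^*,\infty)$, but not on $\mathbb R$. Thus $f'_-(z^*)>f'_+(z^*)$. The two *branches* $f_0,f_1$ are these restrictions, extended by $+\infty$. Differentiability of a branch refers to its open half-line.

Let $m_n\ge0$, $m_1>0$ and $a:=2\sum n^2m_n<\infty$. For strains $z_i$ and a *word* of phases $s_i\in\{0,1\}$, put
$$F_N(s,z)=\sum_{i=1}^N f_{s_i}(z_i)+2\sum_{0\le i<j\le N}m_{j-i}(z_{i+1}+\dots+z_j)^2,$$
$$Q(w)=\liminf_{N\to\infty}\frac1N\inf\Big\{F_N(s,z):\sum z_i=Nw\Big\}.$$
For rational $\theta\in[0,1]$, define $Q(\theta,w)$ by adding the constraint $\sum s_i=N\theta$. This function is convex in $\theta$ and is extended to irrational $\theta$ by continuity. These are the functions $\widehat Q_{\mathbf m}f(w)$ and $\widehat Q_{\mathbf m}f(\theta,w)$ of [1, §§2–3].

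A value $\theta$ is a *locking state* if its *plateau* $\{w:Q(\theta,w)=Q(w)\}$ contains an open interval. A *corner* of a convex function is a point of non-differentiability.

The *mechanical words* of slope $\theta$ are
$$s_i^{\theta,x}=\lfloor x+i\theta\rfloor-\lfloor x+(i-1)\theta\rfloor .$$
Write $\sum'$ for a sum over one period. The energy of a periodic configuration, or *ring*, is
$$H(s,z)=\sum\nolimits'_i f_{s_i}(z_i)+2\sum_n m_n\sum\nolimits'_i(z_{i+1}+\dots+z_{i+n})^2 .$$
For $\theta=p/q$, consider the finite-dimensional convex cell problem
$$C_\theta(w)=\frac1q\min\{H(s^{\theta,0},z): z\text{ is $q$-periodic with mean }w\}.$$

### Previous results

The following results are in [1], with the numbering of the arXiv version.

- If $m_n=0$ for $n\notin\{1,M\}$, the locking states are the multiples of $1/M$ (Theorem 4.1). Interfaces in this case are studied in [2].
- If $m_n=e^{-\sigma n}$, $f_0$ is strictly convex and **$f_1$ is constant**, the locking states are $0$ and the numbers $1/N$ (Theorem 5.23), and mechanical words are optimal (§5.4). The proof uses the fact that broken bonds decouple the chain.
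- Corners of $Q(\cdot,w)$ at the essential periodic states are conjectured in general (Conjecture 3.27).

Piecewise quadratic potentials with exponential kernel were solved by Novak and Truskinovsky [3]. Certain related non-convex chains reduce to Frenkel–Kontorova models [4].

For two-valued spins with convex pair interactions, optimality of mechanical words and the devil's staircase are classical [5]; see [6] for recent work. For twist maps, see [7] and the recent completeness theorem [8]. Those results do not cover a general $f$, since eliminating the strains produces a many-body energy for the word.

### New results

We consider three classes of kernels.

- **(E)** $m_n=\varrho r^n$ for $n\ge2$ and $m_1\ge\varrho r$, where $\varrho>0$ and $0<r<1$.
- **(P)** $B^{-1}n^{-\beta}\le m_n\le Bn^{-\beta}$ for $n\ge2$, where $\beta>5$, and $m_1\ge M(\beta,B)$. The constant $M(\beta,B)$ is fixed in §5 and does not depend on $f$. No monotonicity is assumed.
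- **(CM)** $m_n=\int r^n\,d\mu(r)$ for $n\ge2$ and $m_1\ge\int r\,d\mu$, where $\mu\neq0$ is a positive measure on $(0,1)$. This includes $m_n=\varrho n^{-\beta}$ for all $\varrho>0$ and $\beta>3$.

**Theorem 1 (generalized Cauchy–Born rule).** Assume (E) or (P).

(a) Every ring with $L$ bonds, $P$ ones and mean strain $w$ satisfies $H\ge L\,C_{P/L}(w)$. Moreover, $Q(\theta,w)=C_\theta(w)$ for all rational $\theta$ and all $w$.

(b) For each $w$ there is exactly one $\theta(w)$ with $Q(\theta(w),w)=Q(w)$. The function $\theta(\cdot)$ is nondecreasing, Lipschitz and onto $[0,1]$. The value $Q(w)$ is the mean energy of a periodic or quasiperiodic configuration with mean strain $w$ whose word is mechanical of slope $\theta(w)$.

**Theorem 2 (locking states).** Assume (E) or (P).

(a) Every locking state is rational. The set of stresses $\bigcup\{\partial Q(w):\theta(w)\notin\mathbb Q\}$ has Hausdorff dimension $0$ in case (E), and at most $2/(\beta-5)$ in case (P).

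(b) If $w$ is interior to the plateau of $\theta\in(0,1)$, then $Q(\cdot,w)$ has a corner at $\theta$.

(c) In case (E), assume also that $m_1>\varrho r$ or that both branches are strictly convex. Then $Q(\cdot,w)$ has a corner at every rational $\theta\in(0,1)$, for every $w$. If in addition one branch is differentiable, **the locking states are exactly $\mathbb Q\cap[0,1]$**.

Parts (b) and (c) give the conjectured non-differentiability for these kernels. Part (c) also shows that the locking set of [1, Theorem 5.23] is unstable: any increase of $m_1$ makes every rational lock.

**Theorem 3 (completely monotone kernels).** Assume (CM).

(a) $Q(2/N,\cdot)=C_{2/N}$ for every integer $N\ge3$.

(b) If $f_0$ is strictly convex, then $Q(\cdot,w)$ has a corner at $1/N$ for all $N\ge2$ and all $w$. If in addition one branch is differentiable, then $0$ and all the numbers $1/N$ are locking states.

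## 2. Rings

Write $\nabla x_i=x_i-x_{i-1}$ and $\Delta x_i=x_{i+1}-2x_i+x_{i-1}$. Put
$$J_k=2\sum_{n>|k|}(n-|k|)m_n,\qquad \langle x,y\rangle_J=\sum\nolimits'_i x_i(J*y)_i .$$
Then $\sum J_k=a$ and $H=\sum' f_{s_i}(z_i)+\langle z,z\rangle_J$. For a periodic word let
$$E_\lambda(s)=\min_z\Big\{H(s,z)-\lambda\sum\nolimits' z_i\Big\}.$$
By strong convexity the minimizer is unique and continuous in $\lambda$, and $\partial_\lambda E_\lambda=-\sum'z_i$. The minimizer is characterized by the *equilibrium equation*
$$\lambda-2(J*z)_i\in\partial f_{s_i}(z_i).\tag{1}$$

The constant words have constant equilibria $\zeta_0\le z^*\le\zeta_1$, where $\zeta_j$ minimizes $f_j(z)+az^2-\lambda z$. We have
$$\gamma=\gamma(\lambda):=\zeta_1-\zeta_0>0,$$
since otherwise $f(z)+az^2-\lambda z$ would be minimal at its concave kink $z^*$.

A *window* is a block of consecutive indices. A word is *balanced* if its sums over windows of equal length differ by at most one. The periodic balanced words of density $\theta$ are exactly the translates of $s^{\theta,0}$ [9]. Throughout, $L$ denotes the period of a word and $P$ its number of ones per period.

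**Lemma 4.** For rational $\theta$ we have $Q(w)\le Q(\theta,w)\le C_\theta(w)$. If $E_\lambda(s)\ge c_0L+c_1P$ for all periodic words, then
$$Q(\theta,w)\ge c_0+c_1\theta+\lambda w .$$
If moreover $c_1=0$, then $Q(w)\ge c_0+\lambda w$.

*Proof.* Opening a ring only removes nonnegative terms. This gives the upper bound.

For the lower bounds, suppose $F_N(s,z)\le CN$, so that $\sum z_i^2\le C'N$. Remove $k<K=\lfloor\sqrt N\rfloor$ bonds at each end. This does not increase the energy, and it changes $\sum s_i$ and $\sum z_i$ by $o(N)$.

Close the remaining bonds into a ring. By Cauchy–Schwarz, the windows crossing the seam contribute at most $\sum_i T(d_i)z_i^2$. Here $d_i$ is the distance from $i$ to the nearer remaining end bond, and $T(d)=2\sum_{n>d}n^2m_n$ decreases to $0$. The average of this bound over $k$ is at most $2C'NK^{-1}\sum_{d<K}T(d)=o(N)$. Apply the hypothesis for a value of $k$ that does no worse than the average. ∎

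Call a periodic word a *ground state at $\lambda$* if it minimizes $E_\lambda(s)/L$ among all periodic words. By Lemma 4, the mean strain of its equilibrium then lies in the plateau of its density.

**Lemma 5.** (i) The word $0^\infty$ is a ground state for all sufficiently negative $\lambda$, and $1^\infty$ is one for all sufficiently large $\lambda$. Both $0$ and $1$ are locking states.

(ii) Suppose one branch is differentiable. If a nonconstant word is a ground state on an open interval of $\lambda$, then its density is a locking state.

*Proof.* (i) Let $F=f+2m_1z^2$, and let $\ell$ be the line through $(\zeta_0,F(\zeta_0))$ with slope $\lambda-2(a-2m_1)\zeta_0$. It supports $F$ on $(-\infty,z^*]$. As $\lambda\to-\infty$ we have $\zeta_0\to-\infty$, so eventually
$$\ell(z^*)\le F(z^*)-2m_1(z^*-\zeta_0)^2<0\le\ell(\zeta_0).$$
Then $\ell\le F$ on all of $\mathbb R$. Bounding the terms with $n\ge2$ below by their tangents at $z\equiv\zeta_0$ proves minimality. These values of $\zeta_0$ cover a half-line, so $0$ locks. The other case is symmetric.

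(ii) The equilibrium of a ground state minimizes $\sum'(f(z_i)-\lambda z_i)+\langle z,z\rangle_J$, so no $z_i$ equals $z^*$. Hence $f$ is differentiable at some $z_i$, and (1) shows that $z$ determines $\lambda$. Two equilibria of the same word with the same mean coincide, by strict convexity. The mean strain is therefore continuous and injective on the interval. ∎

## 3. Reduction of Theorems 1 and 2 to four properties

Let $\omega_j=(1+|j|)^{-\alpha}$. In case (P), $\alpha=\beta-2>3$. In case (E), $\alpha>3$ is arbitrary. Then $\omega*\omega\le C\omega$ and $J\le C\omega$. In this section constants are uniform for $\lambda$ in compact sets.

The following four properties are proved in §§4–5. The first is locality.

**(L)** Every word on $\mathbb Z$ has a unique bounded solution $z(s)$ of (1). These solutions are uniformly bounded, and $|z(s)-z(s')|\le C\,\omega*|s-s'|$.

With $z=z(s^{\theta,x})$, define
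$$\bar z(\theta,\lambda)=\int_0^1 z_0\,dx,\qquad e(\theta,\lambda)=\int_0^1\big[f(z_0)-\lambda z_0+z_0(J*z)_0\big]dx .$$
For rational $\theta$ we have $e(\theta,\lambda)=\min_w\{C_\theta(w)-\lambda w\}$.

**(O)** $E_\lambda(s)\ge L\,e(P/L,\lambda)$ for every periodic word.

**(T)** $\bar z(\theta',\lambda)-\bar z(\theta,\lambda)\ge c(\theta'-\theta)$ for $\theta<\theta'$, with $c>0$.

**(K)** Under the first hypothesis of Theorem 2(c), $e(\cdot,\lambda)$ has a corner at every rational in $(0,1)$.

### Consequences of (L) and (O)

The integrand defining $e$ satisfies the same locality estimate as $z_0$. Indeed, if $s_0=s_0'$, the bounded subgradients in (1) give $|f(z_0)-f(z_0')|\le C|z_0-z_0'|$. If $s_0\neq s_0'$, boundedness suffices.

Both integrands are thus uniform limits of step functions of $x$, so $\bar z$ and $e$ are also spatial means. Since
$$\int_0^1|s_j^{\theta,x}-s_j^{\theta',x}|\,dx\le(2|j|+1)|\theta-\theta'|,\tag{2}$$
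both are Lipschitz in $\theta$. By approximation from rational $\theta$, they are jointly continuous, $e$ is concave in $\lambda$, and $\partial_\lambda e=-\bar z$.

Joining two long pieces of periodic equilibria into a ring costs $O(1)$, because $\sum|k|J_k<\infty$. Hence (O) implies that $e$ is convex in $\theta$.

### Proof of Theorem 1

The function $C_\theta$ is convex and lower semicontinuous, so $C_\theta(w)=\sup_\lambda\{e(\theta,\lambda)+\lambda w\}$. Thus (O) gives the ring inequality. Applying Lemma 4 to a supporting line of $e(\cdot,\lambda)$ gives $Q(\theta,w)=C_\theta(w)$. This proves (a). By convexity and continuity,
$$Q(\theta,w)=\sup_\lambda\{e(\theta,\lambda)+\lambda w\}\qquad\text{for all }\theta\in[0,1].\tag{3}$$

Let $e_*(\lambda)=\min_\theta e(\theta,\lambda)$ and $\Gamma=\{(\theta,\lambda):e(\theta,\lambda)=e_*(\lambda)\}$. For $(\theta,\lambda)\in\Gamma$ and $w=\bar z(\theta,\lambda)$, Lemma 4 and (3) give
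$$Q(w)=Q(\theta,w)=e_*(\lambda)+\lambda w.\tag{4}$$
The set $\Gamma$ is closed, and its fibres over $\lambda$ are nonempty subintervals of $[0,1]$. It is therefore connected. By Lemma 5(i), every $\theta\in[0,1]$ and every $w\in\mathbb R$ occur in (4).

If also $Q(\theta',w)=Q(w)$, then (3) and (4) force $e(\theta',\lambda)=e_*(\lambda)$, and $\lambda$ attains the supremum for $Q(\theta',w)$. So $\bar z(\theta',\lambda)=w$, and (T) gives $\theta'=\theta$.

Integrating (T) and the Lipschitz bound in $\lambda$, we obtain for $\lambda<\lambda'$
$$c(\lambda'-\lambda)\le D(\lambda)-D(\lambda')\le C(\lambda'-\lambda).\tag{5}$$
Here $D$ is any fixed difference quotient of $e$ in $\theta$, or a one-sided derivative $e'_\pm(\theta,\cdot)$ in $\theta$.

Consequently, if $(\theta,\lambda),(\theta',\lambda')\in\Gamma$ and $\theta<\theta'$, then $\lambda\le\lambda'$. Fix $(0,\lambda_-),(1,\lambda_+)\in\Gamma$. The intervals $[\lambda,\lambda']$ and $[\lambda_-,\lambda_+]$ then have a common point $\lambda''$, and
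$$\bar z(\theta',\lambda')-\bar z(\theta,\lambda)\ge\bar z(\theta',\lambda'')-\bar z(\theta,\lambda'')\ge c(\theta'-\theta).$$
So $\theta(\cdot)$ is nondecreasing and Lipschitz. The configuration required in (b) is $z(s^{\theta,x})$ with $(\theta,\lambda)$ as in (4). ∎

### Proof of Theorem 2

For $0<\theta<1$, the set
$$\Lambda_\theta=\{\lambda:e'_-(\theta,\lambda)\le0\le e'_+(\theta,\lambda)\}$$
is a nonempty compact subinterval of $[\lambda_-,\lambda_+]$. The plateau of $\theta$ is $\bar z(\theta,\Lambda_\theta)$. By Lemma 4 and (4), $\min_w\{Q(w)-\lambda w\}=e_*(\lambda)$. Together with (3), this gives $\partial Q(w)\subset\Lambda_\theta$ when $\theta(w)=\theta$.

(a) We use a flatness argument of the kind introduced by Aubry; see [8]. Let $p/q\in(0,1)$ be reduced. The interval $|\theta-p/q|\le q^{-2}$ contains no fraction with denominator less than $q$. On it, the points $-j\theta\bmod1$ with $|j|<q/2$ keep their cyclic order. The frequency of each pattern $(s_j^{\theta,x})_{|j|<q/2-1}$ is therefore affine in $\theta$.

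By locality, $e(\cdot,\lambda)$ is within $Cq^{1-\alpha}$ of an affine function on this interval. By convexity, its slopes vary by at most $Cq^{3-\alpha}$ on
$$I_{p/q}=\{\theta:|\theta-p/q|\le 1/(2q^2)\}.$$
By (5), the set $\bigcup_{\theta\in I_{p/q}}\Lambda_\theta$ has diameter at most $Cq^{3-\alpha}$.

Every irrational $\theta$ lies in infinitely many $I_{p/q}$, by Hurwitz's theorem. So $\Lambda_\theta$ is a point, and so is the plateau. The same covering bounds the dimension by $2/(\alpha-3)$, because $\sum_q q\cdot q^{(3-\alpha)t}<\infty$ for $t>2/(\alpha-3)$. In case (E), let $\alpha\to\infty$.

(b) If $w=\bar z(\theta,\lambda)$ is interior to the plateau, with $\lambda\in\Lambda_\theta$, then $\lambda$ is interior to $\Lambda_\theta$. By (5), $e'_-(\theta,\lambda)<0<e'_+(\theta,\lambda)$. By (3), the function $e(\cdot,\lambda)+\lambda w$ touches $Q(\cdot,w)$ from below at $\theta$. So $Q(\cdot,w)$ has a corner there.

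(c) For rational $\theta\in(0,1)$ the convex function $C_\theta$ is finite, so the supremum in (3) is attained. Thus (K) gives the corner as in (b). By (K) and (5), $\Lambda_\theta$ has nonempty interior. Now apply (O) and Lemma 5. ∎

## 4. Exponential kernels

Absorb $2(m_1-\varrho r)z^2$ into $f$. This makes both branches strictly convex if $m_1>\varrho r$. We may thus assume $m_n=\varrho r^n$ for all $n$. Summing the series gives $J_k=2\varrho r^{|k|+1}/(1-r)^2$, that is,
$$J=a(1-\kappa^{-1}\Delta)^{-1},\qquad\kappa=(1-r)^2/r.\tag{6}$$
Multiply the energy by a constant so that $2a\kappa=1$. Then $2J=(\kappa-\Delta)^{-1}$.

### 4.1. Proof of (O)

As in [1, 3], we introduce an auxiliary variable. The Fourier transform gives
$$\langle z,z\rangle_J=\min_y\sum\nolimits'\big[a(z_i-\nabla y_i)^2+\tfrac12y_i^2\big]$$
over periodic $y$. Hence
$$E_\lambda(s)=\min_y\sum\nolimits'\big[W_{s_i}(y_i-y_{i-1})+\tfrac12y_i^2\big],\tag{7}$$
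where $W_j(t)=\min_z\{f_j(z)-\lambda z+a(z-t)^2\}$ is finite and convex.

Let $0<P<L$. A *system* consists of $L$ pairs of real numbers, $P$ of colour $1$ and the rest of colour $0$, such that the multiset of all $2L$ entries is invariant under negation. A pair $(u,v)$ of colour $j$ costs
$$W_j(u+v)+\tfrac14(u^2+v^2).$$
Any $y$ in (7) gives a system with the same cost, namely the pairs $(y_i,-y_{i-1})$ with colours $s_i$. It suffices to show that a system of least cost, which exists by coercivity, costs at least $L\,e(P/L,\lambda)$.

By convexity of $W_j$, we may assume that within each colour the smallest entry is paired with the largest, the second smallest with the second largest, and so on.

**Claim.** All entries of one colour are less than or equal to all entries of the other.

Let $Y$ be the largest entry. If $Y=0$ there is nothing to prove. If $Y>0$, no colour contains both $Y$ and $-Y$: they would be paired, and replacing that pair by $(0,0)$ would lower the cost.

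Let $A$ be the colour containing $-Y$. Let $u$ be its largest entry, and let $v$ be the smallest entry of the other colour. Then $(-Y,u)$ and $(v,Y)$ are pairs. Suppose $d=u-v>0$. Since $u<Y$, we have $d<2Y$. Replace the two pairs by
$$(-Y+d,\ v)\qquad\text{and}\qquad(u,\ Y-d).$$
Both sums are unchanged, and the multiset remains symmetric. The quadratic cost strictly decreases, because $|Y-d|<Y$. This contradiction proves the claim.

List the entries as $c_1\le\dots\le c_{2L}$, with indices modulo $2L$, so that the first $2R$ have colour $A$. Then $c_{1-k}=-c_k$, and $c_k$ is paired with $c_{2R+1-k}$. Put $x_j=c_{2j+1}$ for $j\in\mathbb Z/L\mathbb Z$. The cost equals
$$\sum_j\big[W_{\operatorname{col}(j)}(x_j-x_{j-R})+\tfrac12x_j^2\big],\qquad \operatorname{col}(j)=A\iff 0\le j<R .$$
Along each orbit of $j\mapsto j+R$, the indicator of colour $A$ is mechanical of slope $R/L$. So the colours form a balanced word of density $P/L$. By (7), each orbit costs at least its length times $e(P/L,\lambda)$. ∎

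### 4.2. Proof of (L)

Put $\phi=-2J*z$, so that $z=(\Delta-\kappa)\phi$. Put $g_j(\phi)=f_j^*(\lambda+\phi)+\kappa\phi^2/2$, where $f_j^*$ is the convex conjugate. Equation (1) becomes
$$\Delta\phi_i\in\partial g_{s_i}(\phi_i),\qquad\text{that is,}\qquad \phi_i=R_{s_i}(\phi_{i-1}+\phi_{i+1}).\tag{8}$$
Here $R_j=(2+\partial g_j)^{-1}$ is nondecreasing with Lipschitz constant at most $1/(2+\kappa)$. So (8) is a fixed-point equation for a contraction of $\ell^\infty$ with ratio $\rho=2/(2+\kappa)$.

The constant words have the solutions $\phi^j=-\zeta_j/\kappa$. The contraction preserves the bounds $\phi^1\le\phi_i\le\phi^0$, so every solution satisfies them. If two words agree for $|j|<n$, iterating (8) gives $|\phi_0-\phi_0'|\le\rho^n\gamma/\kappa$. This proves (L). ∎

We also have
$$z_i\ge\zeta_1\ \text{ if }s_i=1,\qquad z_i\le\zeta_0\ \text{ if }s_i=0.\tag{9}$$
Indeed, let $s_i=1$. If $\phi_i>\phi^1$, use monotonicity of $\partial f_1^*$. If $\phi_i=\phi^1$, use $\Delta\phi_i\ge0$. The case $s_i=0$ is symmetric.

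### 4.3. Proof of (T)

First consider a *symmetric flip*. Let $(s^+_0,s^+_1)=(1,0)$ and $s_i^+=s^+_{1-i}$ for $i\ge2$. Let $s^-$ be obtained by exchanging the letters at $0$ and $1$.

By reflection, $\psi=\phi(s^+)-\phi(s^-)$ satisfies $\psi_{1-i}=-\psi_i$. For $i\ge2$, (8) gives $\psi_i=c_i(\psi_{i-1}+\psi_{i+1})$ with $0\le c_i\le1/(2+\kappa)$. Since $\psi$ is bounded, these $\psi_i$ lie between $0$ and $\psi_1$. By (9) at $i=1$, we have $(3+\kappa)\psi_1-\psi_2\ge\gamma$. Therefore
$$\psi_i\ge0\quad(i\ge1),\qquad\psi_1\ge\gamma/(3+\kappa).\tag{10}$$

Fix $\theta<\theta'$ and an irrational $x\in(0,1)$ such that $x+j\theta$ and $x+j\theta'$ are never integers. Let $F(t)=\phi_1(s^{t,x})$. There are $O(n^2)$ values $t\in(\theta,\theta')$ with $x+jt\in\mathbb Z$ for some $|j|\le n$. Between consecutive such values, $F$ oscillates by $O(\rho^n)$.

Each such $t$ is irrational, and its index $j\ne0$ is unique. The two one-sided limits of the word at $t$ form a symmetric flip at the sites $j,j+1$. As $t$ increases, the letter $1$ moves left if $j\ge1$ and right if $j\le-1$. By (10), the jump of $F$ is nonpositive in both cases. For $j=1$, that is $t=1-x$, it is at most $-\gamma/(3+\kappa)$.

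Since $n^2\rho^n\to0$, we conclude that
$$F(\theta)-F(\theta')\ge\frac{\gamma}{3+\kappa}\,\mathbf 1_{\{\theta<1-x<\theta'\}} .$$
Integrate in $x$ and use $\bar z=-\kappa\int F\,dx$. This gives (T) with constant $\kappa\gamma/(3+\kappa)$. ∎

### 4.4. Proof of (K)

Both branches are now strictly convex, so each $\partial g_j$ is at most single-valued. Completing the square and using Fenchel's inequality gives
$$E_\lambda(s)\ge-\sum\nolimits'\big[g_{s_i}(\phi_i)+\tfrac12(\nabla\phi_i)^2\big]$$
for every periodic $\phi$, with equality for the solution of (8). Hence, for rational $\theta$ and any step function $\Phi$ on $\mathbb R/\mathbb Z$,
$$-e(\theta,\lambda)\le\mathcal D_\theta(\Phi):=\int_0^1\Big[g_{\mathbf 1_{[0,\theta)}(x)}(\Phi(x))+\tfrac12\big(\Phi(x+\theta)-\Phi(x)\big)^2\Big]dx.\tag{11}$$

Fix a reduced fraction $\theta_0=p/q\in(0,1)$. Equality holds at $\theta_0$ for $\Phi_{\theta_0}(x)=\phi_0(s^{\theta_0,x})$.

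Let $s^\pm$ be the limits of $s^{\theta_0,x}$ as $x\to0^\pm$. They differ only at $i\equiv0,1\pmod q$, and $s_i^-=s^+_{1-i}$. Let $\phi^\pm$ be their potentials. The jump of $\Phi_{\theta_0}$ at $i\theta_0$ is $\psi_i=\phi_i^+-\phi_i^-$. The sequence $\psi$ is $q$-periodic, and $\psi_{1-i}=-\psi_i$.

No two consecutive terms of $\psi_1,\dots,\psi_q$ vanish. Otherwise (8) at the sites $2,\dots,q-1$ would propagate the zeros and give $\psi\equiv0$, contradicting (9).

Let $k=\lceil q/2\rceil$. For rational $\theta$ near $\theta_0$, define $\Phi_\theta$ by keeping the successive values of $\Phi_{\theta_0}$ and moving its breakpoints from $i\theta_0$ to $i\theta$, for $k-q<i\le k$. These breakpoints include $0$ and $\theta$.

The integrand in (11) then has breakpoints $i\theta$ for $k-q\le i\le k$. Only two of them collide at $\theta_0$. At $k\theta$, the function $\Phi_\theta$ jumps by $\psi_k$. At $(k-q)\theta$, the function $\Phi_\theta(\cdot+\theta)$ jumps by $\psi_{k+1}$. The short arc $I$ between these points has length $|q\theta-p|$. Expanding the square, only the product term can fail to be affine in $\theta$, and
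$$-\mathcal D_\theta(\Phi_\theta)=\ell(\theta)-\tfrac12\psi_k\psi_{k+1}|q\theta-p|,$$
where $\ell$ is affine and $\ell(\theta_0)=e(\theta_0,\lambda)$.

If $q$ is even, then $\psi_{k+1}=-\psi_k\ne0$, and (11) gives a corner.

If $q$ is odd, then $\psi_k=0$ and $\psi_{k+1}=-\psi_{k-1}\neq0$. On $I$, the function $\Phi_\theta$ equals $\phi_k^-$. Its second difference with step $\theta$ equals $\Delta\phi_k^-\pm\psi_{k+1}$ there, the sign depending only on that of $\theta-\theta_0$. This number is not in $\partial g_{s_k^-}(\phi_k^-)=\{\Delta\phi_k^-\}$, so the value on $I$ is not optimal given its two neighbours. Changing that value lowers $\mathcal D_\theta$ by at least $c|I|$, with $c>0$ independent of $\theta$. Thus $e(\theta,\lambda)\ge\ell(\theta)+c|q\theta-p|$, which again gives a corner. ∎

## 5. Kernels of power-law size

In this section $c,C$ depend only on $\beta$ and $B$. We take $\varepsilon=1/m_1$ small in terms of these constants, and this defines $M(\beta,B)$.

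Put $K_0=0$ and $K_k=J_k/J_0$ for $k\ne0$. Then $0\le K\le C\varepsilon\omega$, and $K_k$ is nonincreasing for $k\ge1$. Iteration and $\omega*\omega\le C\omega$ show that, for bounded nonnegative sequences,
$$x\le C\varepsilon\,\omega*(x+y)\quad\Longrightarrow\quad x\le C'\varepsilon\,\omega*y.\tag{12}$$

### 5.1. Proof of (L) and (T)

Equation (1) reads $z_i=Z_{s_i}((K*z)_i)$, where
$$Z_j(t)=\operatorname*{argmin}_z\{f_j(z)-\lambda z+J_0(z+t)^2\}$$
is $1$-Lipschitz. This is a contraction on $\ell^\infty$. Comparison with the constant solutions gives $|z_i-\zeta_{s_i}|\le C\varepsilon\gamma$.

Given two words, use this bound where $s_i\ne s_i'$, and the Lipschitz bound where $s_i=s_i'$. By (12),
$$|z(s)-z(s')-\gamma(s-s')|\le C\varepsilon\gamma\;\omega*|s-s'|.\tag{13}$$
This proves (L). Together with (2), it proves (T) with constant $\gamma/2$. ∎

### 5.2. Window sums

Fix integers $q\ge2$, $p$ and $n_1,\dots,n_{q-1}$ with
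$$n_1=0,\qquad n_k+n_{q-k}=p-1 .$$
Call a periodic word *admissible* if every window of length $k<q$ has sum $n_k$ or $n_k+1$. For such a word and its equilibrium, put
$$\sigma_i=s_{i+1}+\dots+s_{i+q}-p\in\{-1,0,1\},\qquad d_i=z_{i+1}+\dots+z_{i+q},\qquad\Omega=\omega*|\sigma| .$$
It is essential that the constants below do not depend on $q$.

**Lemma 6.** There is a number $d_*$ such that $d_i=d_*+\gamma(\sigma_i+\xi_i)$ with $|\xi|\le C\varepsilon\Omega$.

*Proof.* Repeat $s_{i+1},\dots,s_{i+q}$ periodically. Let $\hat d_i$ be the sum of the resulting equilibrium over a period.

If $\sigma_i=0$, the repeated word is balanced. Indeed, a window of length $k<q$ crossing the seam is complementary to an ordinary window of length $q-k$, so its sum is $n_k$ or $n_k+1$. Thus $\hat d_i=d_*$, the period sum for the mechanical word of slope $p/q$.

If $\sigma_i=-1$, the prefix of each length $k<q$ has sum $n_k$. Changing the first letter from $0$ to $1$ then gives a word of the preceding type. The case $\sigma_i=1$ is symmetric. Summing (13) over a period, we get in all cases
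$$|\hat d_i-d_*-\gamma\sigma_i|\le C\varepsilon\gamma|\sigma_i|.\tag{14}$$

We next show that
$$|d_i-\hat d_i|\le C\sum_jK_j|d_{i+j}-d_i|.\tag{15}$$
Take $i=0$. Let $\hat z$ be the periodic equilibrium above, let $\tilde z$ be the periodic extension of $z_1,\dots,z_q$, and let $v=z-\tilde z$. The fixed-point equations give
$$(1-\|K\|_1)\sum_{n=1}^q|z_n-\hat z_n|\le\sum_{n=1}^q|(K*v)_n| .$$
Put $U_l=v_1+\dots+v_l$. Then $U_l=0$ for $1\le l\le q$, and $U_{j+q}-U_j=d_j-d_0$. Summation by parts and monotonicity of $K$ give
$$\sum_{n=1}^q\Big|\sum_{l>q}K_{l-n}v_l\Big|\le\sum_{l>q}(K_{l-q}-K_l)|U_l|=\sum_{j\ge1}K_j\big(|U_{j+q}|-|U_j|\big)\le\sum_{j\ge1}K_j|d_j-d_0| .$$
All series converge because $U_l=O(l)$. The terms with $l\le0$ are treated by reflection, which proves (15).

Now (14) and (15) give $|\xi|\le C\varepsilon\,\omega*(|\xi|+|\sigma|)$. Apply (12). ∎

### 5.3. An exchange inequality

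The next lemma replaces the crossing lemma of Aubry–Mather theory [7].

Write $s=\nabla h$ with $h$ integer-valued, and let $h'_i=h_{i+q}-p=h_i+\sigma_i$. Define
$$s^\vee=\nabla\max(h,h'),\qquad s^\wedge=\nabla\min(h,h').$$
Maxima and minima preserve the inequalities $n_k\le h_{i+k}-h_i\le n_k+1$. So both words are admissible, with the same $L$ and $P$ as $s$.

Call the points of $D_\pm=\{i:\sigma_i=\pm1\}$ *defects*, and set
$$S=\sum\nolimits'_{l\in D_+}\ \sum_{l'\in D_-}|l-l'|^{-\beta}.$$

**Lemma 7.** If defects of both signs occur, then
$$E_\lambda(s^\vee)+E_\lambda(s^\wedge)\le2E_\lambda(s)-c\gamma^2S .$$

*Proof.* Defects of opposite signs are not adjacent, since $|\nabla\sigma|\le1$. Let $\pi(i)$ be the defect nearest to $i$, with ties resolved to the left, and let $\rho_i=|i-\pi(i)|$. Let $\chi$ be the indicator of $A=\pi^{-1}(D_+)$. Call $x$ a *cut* if $\chi_x\ne\chi_{x+1}$. No defect is a cut.

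It follows that $s^\vee_i$ equals $s_{i+q}$ on $A$ and $s_i$ off $A$, while the opposite holds for $s^\wedge$. Exchange the strains in the same way. With $\delta_i=z_{i+q}-z_i$, the test strains are $z+\chi\delta$ and $z+(1-\chi)\delta$. The one-site terms cancel, and
$$E_\lambda(s^\vee)+E_\lambda(s^\wedge)-2E_\lambda(s)\le-2\langle\chi\delta,(1-\chi)\delta\rangle_J.\tag{16}$$

The two arguments have disjoint supports, so this pairing does not involve $J_0$. In evaluating it we may therefore set $m_1=0$. Then $J\le C\omega$, and $\Delta J_k=2m_{|k|}$ for $k\neq0$.

By Lemma 6, $\delta=\gamma\nabla X$ with $X=\sigma+\xi$. We have
$$\chi\nabla X=\nabla(\chi X)-\eta,\qquad(1-\chi)\nabla X=\nabla((1-\chi)X)+\eta,$$
where $\eta_{x+1}=(\chi_{x+1}-\chi_x)\xi_x$. Summation by parts gives
$$\langle\nabla(\chi X),\nabla((1-\chi)X)\rangle_J=-2\sum\nolimits'_{i\in A}\sum_{j\notin A}m_{|i-j|}X_iX_j .$$
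We know that $|\sigma|\le\Omega$, $|\xi|\le C\varepsilon\Omega$ and $\omega*\Omega\le C\Omega$. Hence
$$\gamma^{-2}\langle\chi\delta,(1-\chi)\delta\rangle_J\ge2B^{-1}S-C\varepsilon(S_1+S_2),\tag{17}$$
where
$$S_1=\sum\nolimits'_{x\text{ cut}}\Omega_x^2,\qquad S_2=\sum\nolimits'_{i\in A}\sum_{j\notin A}|i-j|^{-\beta}\Omega_i\Omega_j .$$

*Bound for $S_1$.* Since $2\alpha-\beta=\beta-4>1$, Cauchy–Schwarz gives, at a cut $x$,
$$\Omega_x^2\le C\sum_{l\text{ defect}}|x-l|^{-\beta}.$$
The cut lies between two consecutive defects of opposite signs, both within distance $2\rho_x$. For any defect $l$, the one of these two whose sign is opposite to that of $l$ lies within $3|x-l|$ of $l$. Each defect borders at most two cuts. Hence $S_1\le CS$.

*Bound for $S_2$.* If $|i-j|\ge\frac12\max(\rho_i,\rho_j)$, then $|\pi(i)-\pi(j)|\le5|i-j|$. Also $\Omega_i\le C(1+\rho_i)^{1-\alpha}$, so $\sum_{\pi(i)=l}\Omega_i\le C$ for every defect $l$. These pairs contribute at most $CS$.

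For each remaining pair, the values of $\Omega$ between $i$ and $j$ are comparable up to a constant, and some cut separates $i$ from $j$. A given cut separates at most $2n$ ordered pairs at distance $n$. These pairs contribute at most $CS_1\sum n^{1-\beta}\le CS$.

For small $\varepsilon$, the lemma now follows from (16) and (17). ∎

### 5.4. Proof of (O)

Let $s$ minimize $E_\lambda$ for given $L$ and $0<P<L$. Suppose it is not balanced. Let $q\ge2$ be the least length for which two window sums differ by at least $2$. For $k<q$, let $n_k$ be the least window sum of length $k$.

All sums of length $q$ lie in $[n_k+n_{q-k},\,n_k+n_{q-k}+2]$, so both endpoints occur. Thus $n_k+n_{q-k}$ is independent of $k$; call it $p-1$. The word is admissible and has defects of both signs. Lemma 7 contradicts its minimality. ∎

### 5.5. Proof of (K)

Let $p/q\in(0,1)$ be reduced, and take $n_k=\lfloor kp/q\rfloor$. For admissible words put $V(s)=\sum'\sigma_i^2=\sum'|\sigma_i|$. Expanding the squares shows that $V(s^\vee)+V(s^\wedge)-2V(s)$ is $-2$ times the number, per period, of opposite defect pairs at distance $q$. It is therefore at least $-2q^\beta S$.

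Let $b=c\gamma^2q^{-\beta}/4$, with $c$ from Lemma 7. Minimize $E_\lambda-bV$ over admissible words of a given period and density $p/q$. By Lemma 7, a minimizer cannot have defects of both signs. Since $\sum'\sigma_i=0$, it has none. So all these words satisfy
$$E_\lambda(s)\ge L\,e(p/q,\lambda)+bV(s).\tag{18}$$

Take a rational $0<t<q^{-2}$, put $\theta_\pm=p/q\pm t$, and let $n\theta_\pm$ be integers. Let $G$ be continuous, with $G(0)=0$ and slopes $\theta_+,\theta_-$ alternately on intervals of length $n$. The word $\nabla\lfloor G\rfloor$ has period $2n$ and density $p/q$. It is admissible because $n_k<G(i+k)-G(i)<n_k+1$ for $0<k<q$.

As $n\to\infty$, its energy is at most $n\,e(\theta_+,\lambda)+n\,e(\theta_-,\lambda)+O(1)$, and $V\ge2nqt-O(1)$. By (18),
$$e(\theta_+,\lambda)+e(\theta_-,\lambda)-2e(p/q,\lambda)\ge2bqt .$$
Letting $t\to0$ proves (K). ∎

This completes the proofs of Theorems 1 and 2.

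## 6. Completely monotone kernels

We now prove Theorem 3. The argument moves the middle of one gap into another. It is a discrete relative of Dubinin's dissymmetrization [10] and of reflection positivity [11].

Absorb $2(m_1-\int r\,d\mu)z^2$ into $f$. By (6),
$$J=\int(1-\kappa_r^{-1}\Delta)^{-1}d\nu(r),\qquad\kappa_r=(1-r)^2/r,$$
where $\nu$ is a positive measure of mass $a$. Put $\tau=\lambda/(2a)$. For $v\in L^2(\nu)$ define
$$G_j(v)=f_j^*\Big(-2\int v\,d\nu\Big)+\int(v+\tau)^2d\nu,\qquad R(v)=\int\kappa_r^{-1}v^2\,d\nu .$$
Both functions are convex, possibly with infinite values.

We have $\langle z,z\rangle_J-\lambda\sum'z_i=\langle z-\tau,z-\tau\rangle_J-La\tau^2$. Complete the square for each $r$ and apply Fenchel's inequality. For every periodic sequence $(v_i)$ this gives
$$E_\lambda(s)\ge-\sum\nolimits'\big[G_{s_i}(v_i)+R(v_i-v_{i-1})\big].\tag{19}$$
Equality holds when $z$ is the equilibrium and
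$$v_i-\kappa_r^{-1}\Delta v_i=z_i-\tau.\tag{20}$$
In that case $z_i\in\partial f_{s_i}^*(-2\int v_i\,d\nu)$.

### Proof of (a)

In the mechanical word of slope $2/N$, the distances between consecutive ones alternate between $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. The word is symmetric about each $1$ and about the middle of each gap. By uniqueness, so is the solution of (20). In particular it takes a single value $v^*$ at all the ones.

For $\ell\ge1$ define
$$d(\ell)=\inf\Big\{G_1(v^*)+\sum_{j=1}^{\ell-1}G_0(v_j)+\sum_{j=1}^{\ell}R(v_j-v_{j-1}):\ v_0=v_\ell=v^*\Big\}.$$
This is bounded below by (19). It is finite, because we may repeat an equilibrium value taken at a zero.

**The sequence $d$ is concave.** By convexity, it suffices to use paths with $v_j=v_{\ell-j}$. Take such a path with $\ell\ge2$, and let $k=\lfloor\ell/2\rfloor$. Repeating $v_k$ adds $G_0(v_k)$ to the cost. Deleting $v_k$ saves $G_0(v_k)$ if $\ell$ is odd, and $G_0(v_k)+2R(v_k-v_{k-1})$ if $\ell$ is even. Hence $d(\ell+1)+d(\ell-1)\le2d(\ell)$.

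Let $\sigma$ be a supergradient of $d$ at an integer $n$. For a periodic word with gaps $\ell_j$, concatenating paths in (19) gives
$$E_\lambda(s)\ge-\sum_jd(\ell_j)\ge-P\,d(n)-\sigma(L-nP).\tag{21}$$
The outer inequality also holds for $P=0$, by letting $L\to\infty$ with $P=1$.

For our mechanical word, the first inequality in (21) is an equality, by the equality case of (19). So is the second, if $n=\lfloor N/2\rfloor$ and $\sigma=d(n+1)-d(n)$. Lemma 4 and a supremum over $\lambda$ give (a). ∎

### Proof of (b)

Use the same construction for the word of slope $1/N$. Its equilibrium path $v_0,\dots,v_N$ attains $d(N)$. Put $k=\lfloor N/2\rfloor$ and $\delta=v_{k-1}-v_k$. Since $f_0$ is strictly convex, $\partial f_0^*$ is at most single-valued. In particular, $-2\int v_k\,d\nu$ is interior to the domain of $f_0^*$, and $f_0^*$ is differentiable there.

We claim that $\delta\ne0$. Otherwise $v_{k-1}=v_k=v_{k+1}$ by symmetry. If $v_{j-1}=v_j=v_{j+1}$ with $2\le j\le k$, then $z_{j-1}=z_j$, and (20) gives $v_{j-2}=v_{j-1}$. So $v$ and $z$ would be constant. This forces $\zeta_0=\zeta_1$, which is impossible.

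For even $N$, set
$$\sigma_+=G_0(v_k),\qquad\sigma_-=G_0(v_k)+2R(\delta).$$
For odd $N$, set
$$\sigma_+=\inf_t\big\{G_0(v_k+t\delta)+2t^2R(\delta)\big\},\qquad\sigma_-=G_0(v_k),$$
where $t$ ranges over the values for which the argument of $f_0^*$ is interior to its domain.

In the odd case $v_{k+1}=v_k$, and minimality of the path gives $\frac{d}{dt}G_0(v_k+t\delta)\big|_{t=0}=2R(\delta)>0$. So $\sigma_+<\sigma_-$ in both cases. Inserting or deleting a middle value shows that
$$d(N+1)-d(N)\le\sigma_+<\sigma_-\le d(N)-d(N-1).$$

Let $\sigma_0=d(N)/N$, so that $-\sigma_0$ is the value of $E_\lambda/L$ for our word. By (21), every periodic word satisfies
$$E_\lambda(s)\ge-L\sigma_0+(\sigma_0-\sigma)(L-NP)\qquad\text{for all }\sigma\in[\sigma_+,\sigma_-].\tag{22}$$
Given $w$, choose $\lambda\in\partial C_{1/N}(w)$. Lemma 4 turns (22) into distinct supporting lines of $Q(\cdot,w)$ at $1/N$. This proves the corner.

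The equilibrium depends continuously on $\lambda$. Hence $\sigma_0$ and $\sigma_-$ are continuous in $\lambda$, and $\sigma_+$ is upper semicontinuous. The sets
$$U_+=\{\lambda:\sigma_+<\sigma_0\},\qquad U_-=\{\lambda:\sigma_0<\sigma_-\}$$
are therefore open, and they cover $\mathbb R$.

By (22), $0^\infty$ is not a ground state on $U_+$, and $1^\infty$ is not one on $U_-$. By Lemma 5(i), neither set is all of $\mathbb R$. Since $\mathbb R$ is connected, they intersect. On the intersection, (22) with $\sigma=\sigma_0$ shows that the word of slope $1/N$ is a ground state. Lemma 5 completes the proof. ∎

We have not determined whether Theorems 1 and 2 hold for every completely monotone kernel, or for class (P) with $3<\beta\le5$.

## References

1. A. Braides, A. Causin, M. Solci, L. Truskinovsky, *Beyond the classical Cauchy–Born rule*, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2210.06147.
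2. A. Braides, E. Voglino, M. Zanardini, *Microstructures and anti-phase boundaries in long-range lattice systems*, preprint, 2024.
3. I. Novak, L. Truskinovsky, *Nonaffine response of skeletal muscles on the 'descending limb'*, Math. Mech. Solids 20 (2015); *Segmentation in cohesive systems constrained by elastic environments*, Phil. Trans. R. Soc. A 375 (2017).
4. K. Sasaki, R. B. Griffiths, *Equivalence of certain convex and nonconvex models of spatially modulated structures*, J. Stat. Phys. 53 (1988).
5. J. Hubbard, Phys. Rev. B 17 (1978), 494; V. L. Pokrovsky, G. V. Uimin, J. Phys. C 11 (1978), 3535; P. Bak, R. Bruinsma, Phys. Rev. Lett. 49 (1982), 249; S. Aubry, J. Phys. C 16 (1983), 2497.
6. T. Shi, J. Xue, *The Hubbard–Wigner model: from Aubry–Mather theory to fractional quantum Hall effects*, arXiv:2611.02429.
7. S. Aubry, P. Y. Le Daeron, Physica D 8 (1983), 381; J. N. Mather, Bol. Soc. Brasil. Mat. 21 (1990), 59.
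8. T. Shi, J. Xue, *On Aubry's completeness conjecture*, arXiv:2605.00305.
9. M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002, Chapter 2.
10. V. N. Dubinin, *Condenser Capacities and Symmetrization in Geometric Function Theory*, Birkhäuser, 2014.
11. A. Giuliani, J. L. Lebowitz, E. H. Lieb, *Modulated phases of a one-dimensional sharp interface model in a magnetic field*, Phys. Rev. B 80 (2009), 134420.
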